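\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tee}{\mathcal{T}}
\newcommand{\dee}{\mathcal{D}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}

\begin{document}
\title{A short proof of Brooker's theorem on non-Asplund operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $R$ be an operator into a separable Banach space $Z$ and let $K\subseteq Z^\ast$ be an absolutely convex, weak$^\ast$-compact set with $R^\ast(K)$ non-separable. Brooker constructed in $K$ a weak$^\ast$-continuous tree of functionals satisfying exact biorthogonality relations, together with an associated basic sequence and a basis for a quotient of $Z$. We give a short, self-contained proof of his theorem, with the same constants and under a weaker hypothesis. The weaker hypothesis also yields the nearly isometric version for dual balls, which previously required a second construction.
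\end{abstract}

\section{Introduction}\label{intro}

In 1975 Stegall \cite{Stegall} showed that if a separable Banach space $X$ has non-separable dual, then $X^\ast$ contains a weak$^\ast$ copy of the Cantor set on which the indicator functions of the basic clopen sets are approximated, with summable errors, by a bounded sequence in $X$. Brooker \cite[Theorem~3.1]{Brooker} proved that inside an absolutely convex, weak$^\ast$-compact set the errors can be removed. His theorem applies to operators and to countably branching trees, and it also produces a basic sequence and a quotient with a basis. From it he derived universal non-Asplund operators, a new proof of the theorem of Hagler \cite{Hagler} and Rosenthal on subspaces with a basis and non-separable dual, and the corresponding result for quotients. The purpose of this paper is to simplify its proof.

The only earlier proof known to us is Brooker's, which adapts his work on the Szlenk index \cite{BrookerSzlenk}. It is an induction that maintains six conditions and draws each new functional from an intersection of six weak$^\ast$ neighbourhoods. The functional is then corrected by an explicit linear combination of earlier ones, so that it agrees with its predecessor in the tree on the vectors already constructed. On other vectors the agreement is only approximate, and the resulting errors have to be followed through the proofs of continuity and of the quotient basis property.

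We arrange instead that each new functional agrees \emph{exactly} with its predecessor on \emph{any} prescribed finite-dimensional subspace. No formula for the correction is needed: it exists because an absolutely convex set in a finite-dimensional space is a neighbourhood of zero in its span. Biorthogonality, continuity and the quotient basis then all come from this one property. No errors accumulate, and the induction takes a few lines.

Several ingredients are inherited. The use of weak$^\ast$ condensation goes back to Stegall \cite{Stegall}. From \cite{Brooker} we keep the induction along an enumeration of the tree, the passage to increments, and the idea of working within a small multiple of $K$ of a dense-in-itself set. The two basis arguments are those of Mazur (see \cite[Section~1.a]{LT}) and of Johnson and Rosenthal \cite{JR}, which become very short when there are no error terms. Their use along trees appears earlier in work of Dilworth, Kutzarova, Lancien and Randrianarivony \cite{DKLR} and of Lancien \cite{Lancien}, respectively. Our contribution is Lemma~\ref{step} and the reduction of the whole theorem to it. We use no result of the papers just cited, only textbook functional analysis.

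Section~\ref{prelim} fixes notation. In Section~\ref{mainsection} we state and prove the theorem. In Section~\ref{dualsection} we observe that the same proof covers Lemma~6.2 of \cite{Brooker}, which is obtained there by a separate induction, and hence the characterisation of spaces with non-separable dual that rests on it. Results of \cite{Brooker} are numbered as in the arXiv version.

\section{Notation and preliminaries}\label{prelim}

Scalars are real or complex, operators are bounded and linear, and subspaces are closed. The closed unit ball and the unit sphere of a Banach space $X$ are $B_X$ and $S_X$. A set is \emph{$\epsilon$-separated} if its distinct points are at distance greater than $\epsilon$. The annihilators of $F\subseteq X$ and $G\subseteq X^\ast$ are written $F^\perp\subseteq X^\ast$ and $G_\perp\subseteq X$. If $G$ is a finite-dimensional subspace of $X^\ast$ then $(G_\perp)^\perp=G$, so the Hahn--Banach theorem gives
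\begin{equation}\label{distance}
\dist(x^\ast,G)=\Vert x^\ast|_{G_\perp}\Vert,\qquad x^\ast\in X^\ast.
\end{equation}

Let $\lambda>1$, and let $E$ and $F$ be subspaces, one of $X$ and the other of $X^\ast$. We say that $F$ \emph{$\lambda$-norms} $E$ if $\Vert e\Vert\leq\lambda\sup_{f\in B_F}\vert\langle e,f\rangle\vert$ for every $e\in E$. This property persists when $F$ is enlarged. Every finite-dimensional $E$, in either space, is $\lambda$-normed by a finite-dimensional $F$: the open sets $\{e\mid\lambda\vert\langle e,f\rangle\vert>1\}$ with $\Vert f\Vert\leq1$ cover the compact set $S_E$, and we span $F$ by the $f$ in a finite subcover.

Let $\Omega$ be the set of finite sequences in $\omega=\{0,1,2,\ldots\}$, with $s\sqsubseteq t$ meaning that $s$ is an initial segment of $t$. A set $\tee\subseteq\Omega$ is \emph{downwards-closed} if it contains all initial segments of its elements. We identify the infinite branches of such a tree with the infinite sequences whose finite initial segments all lie in $\tee$. Adjoining them to $\tee$ gives a tree $\overline{\tee}$, whose initial segment order we also write as $\sqsubseteq$. The \emph{coarse wedge topology} of $\overline{\tee}$ is generated by the sets $\{t\in\overline{\tee}\mid s\sqsubseteq t\}$, $s\in\tee$, and their complements. In particular these sets are clopen.

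\section{Biorthogonal trees for non-Asplund operators}\label{mainsection}

Under hypothesis (a), the following result is Theorem~3.1 of \cite{Brooker}.

\begin{theorem}\label{main}
Let $R:W\longrightarrow Z$ be an operator between Banach spaces, with $Z$ separable. Let $K\subseteq Z^\ast$ be absolutely convex and weak$^\ast$-compact, let $\epsilon>0$, and assume one of the following:
\begin{itemize}
\item[(a)] $R^\ast(K)$ has an uncountable $\epsilon$-separated subset;
\item[(b)] for each separable subspace $G\subseteq W^\ast$ there is $z^\ast\in K$ with $\dist(R^\ast z^\ast,G)\geq\epsilon/2$.
\end{itemize}
Let $\delta,\theta>0$, let $\tee\subseteq\Omega$ be downwards-closed, and let $\tau:\omega\longrightarrow\tee$ be a bijection with $l\leq m$ whenever $\tau(l)\sqsubseteq\tau(m)$. Then there are $(w_t)_{t\in\tee}\subseteq S_W$ and $(z_t^\ast)_{t\in\overline{\tee}}\subseteq K$ with the following properties.
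\begin{itemize}
\item[(i)] For $s\in\tee$ and $t\in\overline{\tee}$,
\[
\langle z_t^\ast,Rw_s\rangle=\begin{cases}
\langle z_s^\ast,Rw_s\rangle>\frac{\epsilon}{2+\theta}&\mbox{if }s\sqsubseteq t,\\
0&\mbox{otherwise.}
\end{cases}
\]
\item[(ii)] The map $t\mapsto z_t^\ast$ is continuous from the coarse wedge topology of $\overline{\tee}$ to the weak$^\ast$ topology.
\item[(iii)] The sequence $(w_{\tau(m)})_{m=0}^\infty$ is basic, with basis constant at most $1+\delta$.
\item[(iv)] If $Q$ is the quotient map of $Z$ by $Z_0:=\bigcap_{t\in\tee}\ker(z_t^\ast)$, then $(QRw_{\tau(m)})_{m=0}^\infty$ is a basis for $Z/Z_0$, with basis constant at most $1+\delta$.
\end{itemize}
\end{theorem}

Note that (a) implies (b). Indeed, the open balls of radius $\epsilon/2$ about the points of an $\epsilon$-separated set are pairwise disjoint, so a separable subspace meets only countably many of them. We may therefore assume (b) from now on.

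The next lemma supplies the inductive step. Its proof follows that of the theorem.

\begin{lemma}\label{step}
Let $R$, $K$ and $\epsilon$ be as in Theorem~\ref{main}, satisfying (b), and let $0<c<\epsilon/2$. There is a nonempty set $C\subseteq K$ with the following property. Given $x^\ast\in C$ and finite-dimensional subspaces $F\subseteq Z$ and $G\subseteq W^\ast$, there are $y^\ast\in C$ and $w\in S_W$ such that
\[
y^\ast-x^\ast\in F^\perp,\qquad w\in G_\perp,\qquad\langle y^\ast,Rw\rangle>c.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $C$ from Lemma~\ref{step} with $c=\epsilon/(2+\theta)$, and let $(d_m)_{m=0}^\infty$ be dense in $Z$. The node $\tau(0)$ is the empty sequence, and for $m\geq1$ the immediate predecessor of $\tau(m)$ is $\tau(p(m))$ for some $p(m)<m$. We choose $x_m^\ast\in C$, $w_m\in S_W$ and finite-dimensional subspaces $F_0\subseteq F_1\subseteq\cdots\subseteq Z$ and $G_0\subseteq G_1\subseteq\cdots\subseteq W^\ast$ so that:
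\begin{itemize}
\item[(I)] $c_m:=\langle x_m^\ast,Rw_m\rangle>c$ and, if $m\geq1$, then $x_m^\ast-x_{p(m)}^\ast\in F_{m-1}^\perp$ and $w_m\in(G_{m-1})_\perp$;
\item[(II)] $F_m$ contains $Rw_m$ and $d_m$, and $(1+\delta)$-norms $\spn\{x_0^\ast,\ldots,x_m^\ast\}$;
\item[(III)] $G_m$ contains $R^\ast x_m^\ast$, and $(1+\delta)$-norms $\spn\{w_0,\ldots,w_m\}$.
\end{itemize}
At stage $m$ we obtain (I) by applying the lemma to $x_{p(m)}^\ast$, $F_{m-1}$ and $G_{m-1}$ (for $m=0$, to any point of $C$ and the zero subspaces). We then enlarge the two subspaces to obtain (II) and (III). This completes the construction, and we set $w_{\tau(m)}:=w_m$.

Put $v_0^\ast:=x_0^\ast$ and $v_m^\ast:=x_m^\ast-x_{p(m)}^\ast$ for $m\geq1$. Then $x_k^\ast=\sum_{\tau(m)\sqsubseteq\tau(k)}v_m^\ast$, so $v_0^\ast,\ldots,v_n^\ast$ and $x_0^\ast,\ldots,x_n^\ast$ have the same span. Moreover,
\begin{equation}\label{biorth}
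v_m^\ast\in F_n^\perp\quad(n<m),\qquad\qquad
\langle v_m^\ast,Rw_n\rangle=\begin{cases}c_m&\mbox{if }n=m,\\0&\mbox{if }n\neq m.\end{cases}
\end{equation}
The first relation comes from (I), and it gives the second for $n<m$ because $Rw_n\in F_n$. For $n\geq m$ the second holds because $\langle x_j^\ast,Rw_n\rangle=0$ whenever $j<n$, by (I) and (III).

To prove (i) and (ii), let $\chi_m$ be the indicator function of $\{t\in\overline{\tee}\mid\tau(m)\sqsubseteq t\}$ and define continuous maps
\[
\Xi_n(t):=\sum_{m=0}^n\chi_m(t)v_m^\ast,\qquad t\in\overline{\tee}.
\]
Since $\{\tau(0),\ldots,\tau(n)\}$ is downwards-closed, $\Xi_n(t)=x_k^\ast\in K$, where $\tau(k)$ is the longest initial segment of $t$ in this set. For $n'\geq n$ we have $\Xi_{n'}(t)-\Xi_n(t)\in F_n^\perp$, and hence
\[
\vert\langle\Xi_{n'}(t)-\Xi_n(t),z\rangle\vert\leq\diam(K)\dist(z,F_n),\qquad z\in Z.
\]
The right side is independent of $t$ and tends to zero, since $K$ is bounded and $\bigcup_nF_n$ is dense. Thus $\Xi_n(t)$ converges weak$^\ast$ to some $z_t^\ast\in K$, and each function $t\mapsto\langle z_t^\ast,z\rangle$ is a uniform limit of continuous functions. This is (ii). By (\ref{biorth}) we have $\langle z_t^\ast,Rw_m\rangle=\chi_m(t)c_m$, which is (i).

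For (iii), let $w=\sum_{m\leq n}a_mw_m$ and $w'=\sum_{m\leq n'}a_mw_m$, where $n\leq n'$. Then $w'-w\in(G_n)_\perp$, so (III) gives
\[
\Vert w\Vert\leq(1+\delta)\sup_{g\in B_{G_n}}\vert\langle g,w'\rangle\vert\leq(1+\delta)\Vert w'\Vert.
\]
This is the usual criterion for a basic sequence with constant at most $1+\delta$.

It remains to prove (iv). As $z_{\tau(k)}^\ast=x_k^\ast$, we have $Z_0=\bigcap_m\ker(v_m^\ast)$. We may therefore define operators $P_n$ on $Z/Z_0$ by
\[
P_nQz:=\sum_{m=0}^nc_m^{-1}\langle v_m^\ast,z\rangle QRw_m.
\]
If $y\in F_n$, then by (\ref{biorth}) every $v_j^\ast$ vanishes at $y-\sum_{m\leq n}c_m^{-1}\langle v_m^\ast,y\rangle Rw_m$. Hence
\begin{equation}\label{fixed}
P_nQy=Qy,\qquad y\in F_n.
\end{equation}
Now let $z\in Z$. By (II), the rule $v^\ast|_{F_n}\mapsto\langle v^\ast,z\rangle$, for $v^\ast\in\spn\{v_0^\ast,\ldots,v_n^\ast\}$, defines a functional of norm at most $(1+\delta)\Vert z\Vert$ on a subspace of $F_n^\ast$. A Hahn--Banach extension of it is an element $y\in F_n^{\ast\ast}=F_n$ with $\Vert y\Vert\leq(1+\delta)\Vert z\Vert$ and $\langle v_m^\ast,y\rangle=\langle v_m^\ast,z\rangle$ for $m\leq n$. Therefore
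\[
\Vert P_nQz\Vert=\Vert P_nQy\Vert=\Vert Qy\Vert\leq(1+\delta)\Vert z\Vert.
\]
Taking the infimum over the coset of $z$ gives $\Vert P_n\Vert\leq1+\delta$. By (\ref{fixed}), $P_n$ tends pointwise to the identity on the dense set $Q(\bigcup_kF_k)$, and so on all of $Z/Z_0$. Thus every element of $Z/Z_0$ has an expansion in $(QRw_m)_{m=0}^\infty$. The expansion is unique by (\ref{biorth}), and its partial sum projections are the $P_n$. This proves (iv).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{step}]
We give $K$ its weak$^\ast$ topology, which has a countable base since $Z$ is separable. Call $A\subseteq K$ \emph{small} if some separable subspace of $W^\ast$ is at distance less than $\epsilon/2$ from each point of $R^\ast(A)$. Subsets and countable unions of small sets are small, and (b) says that $K$ is not. The union $O$ of all small open subsets of $K$ is a countable such union, hence small, so $L:=K\setminus O$ is nonempty. No nonempty relatively open subset of $L$ is small: if $N\subseteq K$ is open and $N\cap L$ is small, then $N\subseteq(N\cap L)\cup O$ is small, and so $N\subseteq O$.

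Let $M:=\sup_{z^\ast\in K}\Vert R^\ast z^\ast\Vert$, choose $\eta\in(0,1)$ with $(1-\eta)\epsilon/2-\eta M>c$, and put
\[
U:=\bigcup_{0<r<1}rK,\qquad C:=(1-\eta)L+\eta U\subseteq K.
\]

Let $x^\ast\in C$, $F$ and $G$ be given, and let $\pi:Z^\ast\longrightarrow F^\ast$ be the restriction map. The compact, absolutely convex set $\pi(K)$ is the closed unit ball of a norm on the finite-dimensional space $E:=\spn\pi(K)$, and $\pi(U)$ is the open unit ball. Since $a^\ast\mapsto\pi(x^\ast-(1-\eta)a^\ast)$ maps $L$ continuously into $E$, the set
\[
V:=\{a^\ast\in L\mid\pi(x^\ast-(1-\eta)a^\ast)\in\eta\,\pi(U)\}
\]
is open in $L$. It is nonempty because $x^\ast\in C$. So $V$ is not small, and it contains a point $a^\ast$ with $\dist(R^\ast a^\ast,G)\geq\epsilon/2$. By the definition of $V$ there is $u^\ast\in U$ such that $y^\ast:=(1-\eta)a^\ast+\eta u^\ast$ agrees with $x^\ast$ on $F$. Then $y^\ast\in C$ and
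\[
\dist(R^\ast y^\ast,G)\geq(1-\eta)\epsilon/2-\eta M>c.
\]
By (\ref{distance}) there is $w\in S_W\cap G_\perp$ with $\vert\langle y^\ast,Rw\rangle\vert>c$. Multiplying $w$ by a unimodular scalar finishes the proof.
\end{proof}

\section{Banach spaces with non-separable dual}\label{dualsection}

For a dual ball, hypothesis (b) is supplied by Riesz's lemma with $\epsilon$ arbitrarily close to $2$. This gives Lemma~6.2 of \cite{Brooker} with no further construction.

\begin{corollary}\label{isometric}
Let $X$ be a separable Banach space with non-separable dual, let $\tee\subseteq\Omega$ be infinite and downwards-closed, and let $\varrho>0$. There are $(x_t)_{t\in\tee}\subseteq(1+\varrho)B_X$ and a coarse-wedge-to-weak$^\ast$ continuous map $t\mapsto z_t^\ast$ of $\overline{\tee}$ into $B_{X^\ast}$ such that $\langle z_t^\ast,x_s\rangle$ equals $1$ if $s\sqsubseteq t$ and $0$ otherwise.
\end{corollary}

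\begin{proof}
Choose $\epsilon\in(0,2)$ and $\theta>0$ with $(2+\theta)/\epsilon\leq1+\varrho$. Every separable subspace of $X^\ast$ is proper, so by Riesz's lemma (b) holds for the identity operator of $X$ and $K=B_{X^\ast}$. Listing the nodes of $\tee$ in order of their length plus the sum of their entries gives a suitable $\tau$. Apply Theorem~\ref{main} and put $x_s:=w_s/\langle z_s^\ast,w_s\rangle$.
\end{proof}

We finish by deducing, as Brooker does, the main equivalence in \cite[Theorem~6.1]{Brooker}. Let $\dee\subseteq\Omega$ be the tree of finite sequences in $\{0,1\}$, and for $s\in\dee$ let $\chi_s\in C(\{0,1\}^\omega)$ be the indicator function of the set of sequences extending $s$.

\begin{corollary}
A separable Banach space $X$ has non-separable dual if and only if for each $\varrho>0$ there is an operator $T:X\longrightarrow C(\{0,1\}^\omega)$ of norm at most $1+\varrho$ such that $\chi_s\in T(B_X)$ for all $s\in\dee$.
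\end{corollary}

\begin{proof}
If $X^\ast$ is non-separable, apply Corollary~\ref{isometric} to $\dee$. The coarse wedge topology induces the product topology on $\{0,1\}^\omega\subseteq\overline{\dee}$. Hence $(Tx)(b):=(1+\varrho)\langle z_b^\ast,x\rangle$ defines an operator of norm at most $1+\varrho$, and it maps $x_s/(1+\varrho)$ to $\chi_s$. Conversely, given such a $T$, the functionals $x\mapsto(Tx)(b)$, $b\in\{0,1\}^\omega$, are at mutual distance at least $1$, because the functions $\chi_s$ separate points.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Brooker}
P.~A.~H. Brooker, \emph{Non-Asplund Banach spaces and operators}, J. Funct. Anal. \textbf{273} (2017), 3831--3858; arXiv:1612.08130.

\bibitem{BrookerSzlenk}
P.~A.~H. Brooker, \emph{Absolutely convex sets of large Szlenk index}, North-West. Eur. J. Math. (2019); arXiv:1612.08127.

\bibitem{DKLR}
S.~J. Dilworth, D.~Kutzarova, G.~Lancien and N.~L. Randrianarivony, \emph{Equivalent norms with the property $(\beta)$ of Rolewicz}, Rev. R. Acad. Cienc. Exactas F\'{\i}s. Nat. Ser. A Mat. RACSAM \textbf{111} (2017), 101--113.

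\bibitem{Hagler}
J.~Hagler, \emph{A note on separable Banach spaces with nonseparable dual}, Proc. Amer. Math. Soc. \textbf{99} (1987), 452--454.

\bibitem{JR}
W.~B. Johnson and H.~P. Rosenthal, \emph{On $w^\ast$-basic sequences and their applications to the study of Banach spaces}, Studia Math. \textbf{43} (1972), 77--92.

\bibitem{Lancien}
G.~Lancien, \emph{On the Szlenk index and the weak$^\ast$-dentability index}, Quart. J. Math. Oxford Ser. (2) \textbf{47} (1996), 59--71.

\bibitem{LT}
J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach Spaces I}, Springer, Berlin, 1977.

\bibitem{Stegall}
C.~Stegall, \emph{The Radon--Nikod\'ym property in conjugate Banach spaces}, Trans. Amer. Math. Soc. \textbf{206} (1975), 213--223.

\end{thebibliography}

\end{document}
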